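\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]

\def\H{{\mathbf H}}
\def\F{{\mathcal F}}
\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\N{{\mathbf N}}
\DeclareMathOperator{\Cr}{cr}

\begin{document}

\title{Shears, fans and cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short direct proof of \v Sari\'c's characterization of the
quasisymmetric and the symmetric maps of the unit circle by shears on
the Farey tesselation. It rests on the monotonicity of the
cross-ratio and on the fundamental domain of the modular group.
\end{abstract}

\maketitle

\section{Introduction}

The quasisymmetric homeomorphisms of the unit circle $S^1$, taken up
to post-composition with M\"obius maps, form the universal
Teichm\"uller space \cite{A}. Among them are the symmetric
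homeomorphisms, whose distortion disappears on small scales
\cite{GS}. Penner \cite{Pe} attached coordinates on the Farey
tesselation to every circle homeomorphism, and asked how such classes
of maps can be recognized from their coordinates. \v Sari\'c
\cite{Sa1} found the answer for these two classes. In this article we
give a short, self-contained proof of his theorem.

\vskip .2 cm

Let $\F$ be the set of edges of the Farey tesselation of the
hyperbolic plane $\H$. An orientation preserving homeomorphism $h$ of
$S^1=\partial\H$ carries $\F$ to another ideal triangulation. The two
triangles on either side of an edge $h(e)$ are displaced along it by
a signed distance $s_h(e)$, the {\it shear}. We say that $h$
{\it induces} the {\it shear map} $s_h:\F\to\R$. Precise definitions,
including that of the {\it generation} of an edge, are in Sections 2
and 3.

\vskip .2 cm

The edges ending at a vertex $p$ form the {\it fan} with {\it tip}
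$p$. Number them $e_n$, $n\in\Z$, in the order in which they cross a
horocycle at $p$, traversed with its horoball on the left. Given any
function $s:\F\to\R$, write $s_n=s(e_n)$. For integers $m$ and
$k\geq 0$ put
$$
s(p;m,k)=\frac{e^{\frac{s_m}{2}}+e^{\frac{s_m}{2}+s_{m+1}}+\cdots
+e^{\frac{s_m}{2}+s_{m+1}+\cdots +s_{m+k}}}
{e^{-\frac{s_m}{2}}+e^{-\frac{s_m}{2}-s_{m-1}}+\cdots
+e^{-\frac{s_m}{2}-s_{m-1}-\cdots -s_{m-k}}}.
$$

\vskip .2 cm

\noindent {\bf Theorem A} (\v Sari\'c \cite{Sa1}){\bf .} {\it Let
$s:\F\to\R$ be any function.

{\rm (i)} Some quasisymmetric map induces $s$ if and only if there is
$M\geq 1$ such that
\begin{equation}\label{fan}
1/M\leq s(p;m,k)\leq M\qquad\text{for all } p,\ m,\ k.
\end{equation}

{\rm (ii)} Some symmetric map induces $s$ if and only if
$s(p;m,k)\to 1$, uniformly in $p$, $m$ and $k$, as the generations of
both $e_{m-k}$ and $e_{m+k}$ tend to infinity.}

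\vskip .2 cm

Our proof also shows that, under (\ref{fan}), the map in (i) is
$6^6M^{30}$-quasisymmetric.

\vskip .2 cm

The original proof argues by contradiction, using the barycentric
extension of Douady and Earle \cite{DE}. Fan and Hu \cite{FH} pointed
out that one of its lemmas fails as stated and proposed a repair; see
also \cite[Section 5]{Sa2}. \v Sari\'c \cite{Sa2} later gave an
elementary proof of (i). That proof first shows that $s$ comes from a
homeomorphism, and then treats shears supported on one fan. It ends
with a normal family argument in two cases, according as a sequence
of renormalized tesselations converges or degenerates. Recently Fu,
Hu, Liu and Su \cite{FHLS} proved (i) again, with an explicit bound
on the dilatation, by gluing Beurling--Ahlfors extensions along the
dual tree of $\F$. We know of no earlier proof of (ii) that avoids
the barycentric extension.

\vskip .2 cm

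Our proof of (i) is a single estimate. Condition (\ref{fan}) is the
quasisymmetry inequality on arithmetic progressions of integers. We
observe that it contains the same inequality on the half-integers.
Now take four points with cross-ratio $1/3$. The modular group moves
their center to height at least $\sqrt3/2$, and at that height they
are far enough apart to be rounded outwards to one of these
progressions. Rounding outwards can only increase the cross-ratio of
the image, and this gives the bound. Continuity of the map is a
consequence of the bound, so it needs no separate geometric argument.
We use no extension operator, no normal family, and no distinction
between the cusp and the compact part. Part (ii) follows by the same
rounding with finer progressions.

\vskip .2 cm

Several ingredients come from earlier work. The reading of
$s(p;m,k)$ as a cross-ratio and the renormalization by $PSL_2(\Z)$
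are from \cite{Sa1}, as is the division into two cases which we keep
for (ii). Trapping a monotone map between its values on a net is used
in \cite[Section 4]{Sa2}, there in order to identify a limit map. The
necessity in (i) follows from the classical results of \cite{BA}, and
Lemma \ref{symsq} is also known (compare \cite{GS}, \cite{FH}). We
include proofs of both, since they take only a few lines here.

\section{Quasisymmetric maps and cross-ratios}

We take $\H$ to be the upper half-plane. Its boundary
$\hat\R=\R\cup\{\infty\}$ is identified with $S^1$ by a M\"obius map
of $\H$ onto the unit disk which sends $i$ to $0$. Put
$\hat\Q=\Q\cup\{\infty\}$. A map from a subset of $\hat\R$ to
$\hat\R$ is {\it monotone} if it is injective and preserves the cyclic
order. All homeomorphisms are assumed to be monotone.

\vskip .2 cm

For a monotone map $g$ fixing $\infty$ and for $t>0$, put
$$
r_g(x,t)=\frac{g(x+t)-g(x)}{g(x)-g(x-t)}.
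$$
We call $g$ {\it $M$-regular} on a progression $x_0+\delta\Z$ if
$1/M\leq r_g(x,\delta)\leq M$ at every point $x$ of the progression.
A homeomorphism is {\it $M$-quasisymmetric} if, after
post-composition with a M\"obius map which makes it fix $\infty$, it
is $M$-regular on every progression. A homeomorphism of $S^1$ is
{\it symmetric} if the images of two adjacent arcs of length $t$ have
lengths whose ratio tends to $1$ uniformly as $t\to0$.

\vskip .2 cm

A {\it quadruple} $Q=(a,b,c,d)$ consists of four distinct points in
positive cyclic order. It is {\it rational} if they lie in $\hat\Q$.
Its {\it cross-ratio}
$$
\Cr(Q)=\frac{|b-a|\,|d-c|}{|c-b|\,|d-a|}
$$
is M\"obius invariant, and is inverted by a cyclic shift of the four
points. An {\it enlargement} of $Q$ is a quadruple
$Q'=(a',b',c',d')$ whose arcs $[a',b']$ and $[c',d']$ contain $[a,b]$
and $[c,d]$, respectively. A proper enlargement has a strictly larger
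cross-ratio. To see this, move one point at a time and send another
point to $\infty$. Hence, for every monotone $g$ defined on $Q$ and
$Q'$,
\begin{equation}\label{mono}
\Cr(g(Q))\leq\Cr(g(Q')).
\end{equation}

The {\it center} of $Q$ is the point where the geodesics $(a,c)$ and
$(b,d)$ cross. Seen from the center, $[a,b]$ and $[c,d]$ are opposite
arcs subtending the same angle $\theta$, and
$\Cr(Q)=\tan^2(\theta/2)$. We call $Q$ a {\it square} if $\Cr(Q)=1$.
For example, $(\infty,x-t,x,x+t)$ is a square with center $x+it$, and
if $g$ is monotone and fixes $\infty$ then
\begin{equation}\label{ratio}
r_g(x,t)=\Cr\big(g(\infty,x-t,x,x+t)\big).
\end{equation}

\begin{lemma}\label{extend}
Let $g:\hat\Q\to\hat\R$ be monotone and fix $\infty$. Suppose that
$1/C\leq r_g(x,t)\leq C$ for all rational $x$ and $t>0$ with $x+it$
outside some compact subset of $\H$. Then $g$ extends to a
homeomorphism of $\hat\R$.
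\end{lemma}

\begin{proof}
The map $g$ is strictly increasing on $\Q$. If it had a jump at
$\xi\in\R$, then $r_g(x,t)\to0$ as $t\to0$ with $x-t<\xi<x$. If it
were bounded above, then $r_g(t,t)\to0$ as $t\to\infty$. If it were
bounded below, then $r_g(-t,t)\to\infty$ as $t\to\infty$. The
hypothesis excludes all three.
\end{proof}

\section{The Farey tesselation and fan squares}

Repeated reflection of the ideal triangle $(0,1,\infty)$ in its sides
produces the Farey tesselation. The {\it generation} of an edge is
the least number of these reflections needed to obtain it from a side
of that triangle. All we need is that each generation is finite. The
tesselation is locally finite and has vertex set $\hat\Q$. The group
$PSL_2(\Z)$ preserves it and acts simply transitively on its oriented
edges. We also use the standard fundamental domain
\cite[Chapter VII, Theorem 1]{Se}: every $PSL_2(\Z)$-orbit in $\H$
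contains a point $x+iy$ with
\begin{equation}\label{domain}
|x|\leq 1/2,\qquad y\geq\sqrt3/2.
\end{equation}

Let $e\in\F$ have endpoints $a$ and $c$, and let $(a,b,c,d)$ be the
quadruple of vertices of the two triangles containing $e$. The
{\it shear} of a monotone map $h$ on $e$ is
$s_h(e)=\log\Cr(h(a,b,c,d))$.

\vskip .2 cm

Every $s:\F\to\R$ is the shear map of a unique monotone map
$h_s:\hat\Q\to\hat\R$ fixing $0$, $1$ and $\infty$, called its
{\it characteristic map} \cite{Pe}. It is built one triangle at a
time. On crossing an edge $e$ we meet one new vertex, and exactly one
point of the arc cut off by $h_s(e)$ gives the prescribed shear. By
this construction, each value $h_s(x)$ depends continuously on
finitely many values of $s$, and $h_0=id$.

By uniqueness, a homeomorphism induces $s$ exactly when it extends
$h_s$, up to post-composition with a M\"obius map. For the same
reason, if $A\in PSL_2(\Z)$ then $h_{s\circ A}=B\circ h_s\circ A$ for
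some $B\in PSL_2(\R)$. So for every rational quadruple $Q$,
\begin{equation}\label{natural}
\Cr(h_{s\circ A}(Q))=\Cr(h_s(A(Q))).
\end{equation}

Given a vertex $p$, choose $A\in PSL_2(\Z)$ with $A(\infty)=p$.
Number the fan at $p$ so that $e_n$ is the image under $A$ of the
edge $(n,\infty)$. Put $g=h_{s\circ A}$ and $\ell_n=g(n+1)-g(n)$, so
that $e^{s_n}=\ell_n/\ell_{n-1}$. Multiplying the numerator and the
denominator of $s(p;m,k)$ by $\sqrt{\ell_{m-1}\ell_m}$ gives
\begin{equation}\label{dict}
s(p;m,k)=\frac{\ell_m+\cdots+\ell_{m+k}}
{\ell_{m-1}+\cdots+\ell_{m-k-1}}=r_g(m,k+1).
\end{equation}
Thus $s(p;m,k)$ is the cross-ratio of the image under $h_s$ of the
square $A(\infty,m-k-1,m,m+k+1)$. We call such squares {\it fan
squares}. They are permuted by $PSL_2(\Z)$.

\begin{lemma}\label{half}
If $s$ satisfies {\rm (\ref{fan})} and $A\in PSL_2(\Z)$, then
$h_{s\circ A}$ is $M$-regular on $\delta\Z$ for
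$\delta=\frac12,1,2,3,\ldots$
\end{lemma}

\begin{proof}
By (\ref{ratio}) and (\ref{natural}), it suffices to check that
$(\infty,x-\delta,x,x+\delta)$ is a fan square, up to cyclic shifts,
for every $x\in\delta\Z$. This is clear for integer $\delta$. For
$\delta=\frac12$ and $m\in\Z$, the element $z\mapsto m-1/z$ of
$PSL_2(\Z)$ sends the fan squares $(\infty,-2,0,2)$ and
$(\infty,-2,-1,0)$ to
$$
(m,\ m+\tfrac12,\ \infty,\ m-\tfrac12)\quad\text{and}\quad
(m,\ m+\tfrac12,\ m+1,\ \infty).
$$
These settle the cases $x=m$ and $x=m+\frac12$.
\end{proof}

\section{Quasisymmetric maps and shears}

In the next two lemmas $g:\hat\Q\to\hat\R$ is monotone and fixes
$\infty$. The first lemma is the main estimate.

\begin{lemma}\label{main}
Let $Q$ be a rational quadruple with $\Cr(Q)=1/3$ and center $x+iy$.
Suppose that $g$ is $M$-regular on $\delta\Z$ whenever
$\delta=2^j>y/(2\sqrt3)$, $j\in\Z$. Then
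$$
1+\Cr(g(Q))\leq 36M^{10}.
$$
\end{lemma}

\begin{proof}
Write $Q=(a,b,c,d)$. Let $D$ be the Euclidean length of the shorter
of the arcs $[b,c]$ and $[d,a]$, where an arc containing $\infty$ has
infinite length. Since $\tan^2(\pi/6)=1/3$, each of these two arcs
subtends the angle $2\pi/3$ at the center. An interval of length $D$
subtends at most the angle $4\arctan(D/2y)$ at $x+iy$. Hence
$D\geq 2y/\sqrt3$.

One of the arcs $[a,b]$ and $[c,d]$ has length at most $D$. Otherwise
$Q$ would be a proper enlargement of a quadruple of four real points
spaced $D$ apart, and such a quadruple already has cross-ratio $1/3$.
Shifting the labels by two if necessary, we may assume that $[a,b]$
is an interval of length at most $D$.

Choose $\delta=2^j$ with $D/4<\delta\leq D/2$. Then $g$ is
$M$-regular on $\delta\Z$. Let $[u,v]$ be the smallest interval with
endpoints in $\delta\Z$ which contains $[a,b]$. We have
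$v-u<D+2\delta<6\delta$, and so $v-u\leq5\delta$. Also
$[u-\delta,v+\delta]$ lies in $(a-D,b+D)$, which is disjoint from
$[c,d]$. Therefore $Q'=(u,v,v+\delta,u-\delta)$ is an enlargement of
$Q$.

Put $\alpha=g(u)-g(u-\delta)$, $\beta=g(v)-g(u)$ and
$\gamma=g(v+\delta)-g(v)$. By regularity, $\beta/\alpha$ and
$\beta/\gamma$ are at most $M+M^2+\cdots+M^5$. Now (\ref{mono}) gives
$$
1+\Cr(g(Q))\leq 1+\frac{\beta(\alpha+\beta+\gamma)}{\alpha\gamma}
=\Big(1+\frac\beta\alpha\Big)\Big(1+\frac\beta\gamma\Big)
\leq 36M^{10}.\qedhere
$$
\end{proof}

\begin{lemma}\label{thirds}
If $1+\Cr(g(Q))\leq C$ for all rational quadruples $Q$ with
$\Cr(Q)=1/3$, then $C^{-3}\leq r_g(x,t)\leq C^3$ for all rational $x$
and $t>0$.
\end{lemma}

\begin{proof}
Apply the hypothesis to $(\infty,x,x+3t,x+4t)$ and to
$(x-4t,x-3t,x,\infty)$. It says that lengthening a rational interval
by a third, at either end, multiplies the length of its image by at
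most $C$. Since $(4/3)^3>2$, doubling the interval at either end
multiplies that length by at most $C^3$. That is,
$1+r_g(x,t)^{\pm1}\leq C^3$.
\end{proof}

\noindent {\it Proof of the first part of Theorem A.} Suppose that
$s$ is induced by an $M$-quasisymmetric map. Then $h_s$ is
$M$-regular on $\delta\Z$ for every rational $\delta>0$. By Lemma
\ref{main}, $h_s$ satisfies the hypothesis of Lemma \ref{thirds} with
$C=36M^{10}$. By (\ref{natural}), so does $h_{s\circ A}$ for every
$A\in PSL_2(\Z)$. Lemma \ref{thirds} and (\ref{dict}) now give
(\ref{fan}) with the constant $C^3$.

\vskip .2 cm

Conversely, suppose that (\ref{fan}) holds, and let $Q$ be a rational
quadruple with $\Cr(Q)=1/3$. Write $Q=A(Q_0)$, where $A\in PSL_2(\Z)$
and the center $x+iy$ of $Q_0$ satisfies (\ref{domain}). Then
$y/(2\sqrt3)\geq1/4$, so every power of $2$ exceeding this number is
$\frac12$ or an integer. By Lemmas \ref{half} and \ref{main},
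$$
1+\Cr(h_s(Q))=1+\Cr(h_{s\circ A}(Q_0))\leq36M^{10}.
$$
By Lemma \ref{thirds}, $r_{h_s}(x,t)^{\pm1}\leq 6^6M^{30}$ for all
rational $x$ and $t>0$. By Lemma \ref{extend}, $h_s$ extends to a
homeomorphism, and the inequality passes to real $x$ and $t$ by
continuity. $\Box$

\section{Symmetric maps and shears}

For symmetric maps the error made in rounding has to be small, so we
round to more points. The {\it slopes} of a map $g$ on real points
$x_0<\cdots<x_n$ are the numbers
$(g(x_{j+1})-g(x_j))/(x_{j+1}-x_j)$.

\begin{lemma}\label{fine}
For every $\eta>0$ there is $N\in\N$ with the following property. Let
$Q$ be a square with center $x+iy$, and let $x_0<\cdots<x_n$ satisfy
$$
x_0\leq x-Ny,\qquad x_n\geq x+Ny,\qquad x_{j+1}-x_j\leq y/N.
$$
Let $g$ be a monotone map defined on $Q$ and at the $x_j$. If its
slopes on the $x_j$ are finite and positive, and any two of them have
ratio at most $1+\eta$, then $\Cr(g(Q))\leq(1+\eta)^3$.
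\end{lemma}

\begin{proof}
After an affine change of variable the center is $i$. The points of
$Q=(a,b,c,d)$ are then equally spaced on $S^1$, and the $x_j$ cut
$S^1$ into arcs of length at most $4/N$. Move $a$ and $c$ backwards,
and $b$ and $d$ forwards, each to the first $x_j$ that it meets. If
$N$ is large in terms of $\eta$, the result is an enlargement $Q'$ of
$Q$ with $\Cr(Q')\leq1+\eta$. The difference quotient of $g$ between
any two of the $x_j$ lies between the least and the greatest slope.
Hence $\Cr(g(Q'))\leq(1+\eta)^2\Cr(Q')$, and (\ref{mono}) finishes
the proof.
\end{proof}

A cyclic shift of a square keeps its center and inverts the
cross-ratio of its image. So upper bounds of this kind, applied to
all squares with a given center, yield the matching lower bounds.

\begin{lemma}\label{symsq}
A homeomorphism $h$ is symmetric if and only if $\Cr(h(Q))\to1$
uniformly as the center of the square $Q$ leaves the compact subsets
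of $\H$.
\end{lemma}

\begin{proof}
Let $h$ be symmetric, and fix $\eta$ and $N$ as in Lemma \ref{fine}.
Composing $h$ on both sides with rotations of $S^1$, we may assume
that the center of $Q$ is $iy$ with $y$ small, and that $h$ fixes
$0\in\R$. The points $\tan(jy/2N)$, $|j|\leq2N^2$, are equally spaced
on $S^1$, and for small $y$ they are admissible in Lemma \ref{fine}.
As $y\to0$, they and their images tend to $0$, where arc length and
Euclidean length are asymptotically proportional. Their number is
fixed and $h$ is symmetric. So the ratio of any two slopes tends to
$1$, uniformly in the rotations. Hence $\Cr(h(Q))\leq(1+\eta)^3$ for
all small $y$.

For the converse, take the squares
$Q=(-\zeta,\zeta e^{-it},\zeta,\zeta e^{it})$ on $S^1$. Their centers
leave the compact sets as $t\to0$. The two chords in $\Cr(h(Q))$
which end at $h(-\zeta)$ have ratio tending to $1$. The other two are
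asymptotic to the lengths of the images of the two arcs of length $t$
at $\zeta$. All these limits are uniform in $\zeta$, so $h$ is
symmetric.
\end{proof}

\noindent {\it Proof of the second part of Theorem A.} The fan square
belonging to $(p,m,k)$ has its center $A(m+i(k+1))$ on the edge
$e_m$, and this center tends to $p$ as $k\to\infty$. A compact subset
of $\H$ meets only finitely many edges, so it contains the centers of
only finitely many fan squares. If a symmetric map induces $s$, Lemma
\ref{symsq} therefore shows that, for each $\epsilon>0$, only
finitely many triples $(p,m,k)$ have $|s(p;m,k)-1|>\epsilon$. This
implies the condition in (ii).

\vskip .2 cm

Conversely, assume the condition in (ii). Its case $k=0$ says that
$s(e)\to0$ as $e$ leaves the finite subsets of $\F$. Fix $\eta$ and
$N$ as in Lemma \ref{fine}, and define $\lambda$ by
$\lambda^{4N^2}=1+\eta$. There is a finite set $E\subset\F$ such that
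$$
1/\lambda\leq s(p;m,k)\leq\lambda\qquad\text{whenever }
e_{m-k},e_{m+k}\notin E.
$$
Put $Y=N(2|E|+1)$. Let $Q$ be a rational square. Write $Q=A(Q_0)$,
where $A\in PSL_2(\Z)$ and the center $x+iy$ of $Q_0$ satisfies
(\ref{domain}). Put $g=h_{s\circ A}$, so that
$\Cr(h_s(Q))=\Cr(g(Q_0))$.

\vskip .2 cm

Suppose that $y\geq Y$, and let $\delta=\lfloor y/N\rfloor$. Then
$\delta>2|E|$ and $\delta\geq y/2N$. By (\ref{dict}) with
$k=\delta-1$, the bounds $1/\lambda\leq r_g(m,\delta)\leq\lambda$
fail for at most $2|E|$ integers $m$. Some residue class modulo
$\delta$ contains none of them, and $g$ is $\lambda$-regular on this
progression. At most $4N^2+1$ consecutive steps of the progression
cover $[x-Ny,x+Ny]$. Any two of the corresponding slopes have ratio
at most $\lambda^{4N^2}=1+\eta$, so Lemma \ref{fine} applies to $g$
and $Q_0$.

\vskip .2 cm

Suppose that $y<Y$. Use the points of $\frac1{2N}\Z$ in
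$[-NY-1,NY+1]$, which are admissible in Lemma \ref{fine} and do not
depend on $Q$. The slopes of $g$ on these points are continuous
functions of the shears $s(A(e))$, with $e$ in a fixed finite set of
edges. They all equal $1$ when these shears vanish. Edge stabilizers
are finite, so each $s(A(e))$ tends to $0$ as $A$ leaves the finite
subsets of $PSL_2(\Z)$. Hence Lemma \ref{fine} applies to $g$ and
$Q_0$ unless $A$ belongs to a finite set which is independent of $Q$.

\vskip .2 cm

We conclude that $\Cr(h_s(Q))^{\pm1}\leq(1+\eta)^3$ for every
rational square $Q$ with center outside a compact set, namely the
union of finitely many translates of the rectangle $|x|\leq1/2$,
$\sqrt3/2\leq y\leq Y$. By (\ref{ratio}) and Lemma \ref{extend},
$h_s$ extends to a homeomorphism. Rational squares are dense among
all squares, because a square with three rational points is rational.
So the bound holds for all squares with center outside that compact
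set. Since $\eta$ was arbitrary, $h_s$ is symmetric by Lemma
\ref{symsq}. $\Box$

\end{document}
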